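\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\title[Jack--Laurent symmetric functions]{A short construction of Jack--Laurent symmetric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Sergeev and Veselov on the existence of Jack--Laurent symmetric functions. It builds these functions column by column from the classical Pieri formula and uses no differential operators in infinite dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Jack polynomials appeared around 1970 as a one-parameter deformation of Schur polynomials \cite{Jack}. Their theory took its present shape in the work of Stanley \cite{Stanley} and Macdonald \cite{Ma}. They diagonalise the Calogero--Moser--Sutherland (CMS) operator
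\begin{equation}\label{CMS}
\mathcal L_{k,N}=\sum_{i=1}^N\partial_i^2-k\sum_{i<j}\frac{x_i+x_j}{x_i-x_j}(\partial_i-\partial_j),
\qquad \partial_i=x_i\frac{\partial}{\partial x_i},
\end{equation}
Jack's parameter being $-1/k$. Since they are compatible with setting the last variable to zero, they define elements of the algebra of symmetric functions $\Lambda=\mathbb C[p_1,p_2,\dots]$.

The same operator has Laurent polynomial eigenfunctions, labelled by pairs of partitions $\alpha=(\lambda,\mu)$, and in these no variable can be set to zero. Sergeev and Veselov proved that they nevertheless come, for all $N$ at once, from a single element $P_\alpha^{(k,p_0)}$ of the algebra
$$
\Lambda^\pm=\mathbb C[p_{\pm1},p_{\pm2},\dots],
$$
provided that the coefficients may depend rationally on a parameter $p_0$ standing for $N$. These {\it Jack--Laurent symmetric functions} are defined whenever
$$
k\notin\mathbb Q,\qquad p_0\ne n+k^{-1}m\quad(m,n\in\mathbb Z_{>0}),
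$$
and they specialise to zero when $N<l(\lambda)+l(\mu)$. This is Theorem 4.1 of \cite{SV}, on which the theory developed there rests. Our aim is to prove it, with the same hypotheses and conclusions, by simpler means.

The proof in \cite{SV} adds one box to $\lambda$ at a time. The product $p_1P_\alpha$ contains several new functions, and one of them has to be separated from the rest. For this the CMS operator is lifted to $\Lambda^\pm$, its relevant eigenvalues are shown to be distinct, and the resulting spectral projectors are compared with their finite-dimensional versions in four cases, depending on the size of $N$. An earlier construction by the same authors \cite{SV1}, through Laurent monomial functions, also needs the lifted operator and is stated only for generic parameters and $N>l(\lambda)+l(\mu)$. We know of no other proof of the full statement.

We add a whole column instead. If $r\ge l(\lambda)$ and $e_r$ is the elementary symmetric function, then in a suitable order of induction $e_rP_\alpha$ contains {\it only one new function, with coefficient $1$}. Nothing has to be separated, so the lifted operator, the eigenvalues and the projectors all disappear. It remains to see how a Pieri coefficient depends on $N$, and this is one telescoping product. The denominators of the answer give the excluded values of $p_0$, and one of its numerators takes care of small $N$.

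Besides the definition and stability of Jack polynomials we quote one result, the classical Pieri formula (\ref{pieri}). The proof in \cite{SV} quotes its case $r=1$; the standard proofs \cite{Ma,KS} treat all $r$ together.

Several ingredients are borrowed. From \cite{SV} come the use of a Pieri formula for an induction starting at $\lambda=\emptyset$, Lemma \ref{inv} and the uniqueness argument; we include all the proofs. For $r=1$ our coefficients (\ref{c}) are those of \cite[Section 6]{SV}, where they are written down after the existence is established. Removing columns is the classical way to express a symmetric polynomial through the $e_r$, and Lassalle and Schlosser \cite{LS} computed the usual Macdonald polynomials by inverting the Pieri formula. Continuation in the number of variables was used earlier by Rains \cite{Rains}. Pieri rules of the same shape as (\ref{pieriinf}), without the parameter $p_0$, were recently found by Chen, Lu and Ruan \cite{CLR} for their double Hall--Littlewood functions, which are defined by raising and lowering operators.

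The paper is organised as follows. Section 2 recalls the facts we need in $N$ variables. In section 3 we write the Pieri formula in a form valid for every $N$, and in section 4 we deduce the theorem. The last two sections are not needed for the proof. In section 5 we read off the limits $p_0\to\infty$ and $k\to-1$, and in section 6 we mention what the method leaves open.

\section{Jack--Laurent symmetric polynomials}

We fix a complex number $k\notin\mathbb Q$. Let $\Lambda_N^\pm=\mathbb C[x_1^{\pm1},\dots,x_N^{\pm1}]^{S_N}$. By a {\it weight} we mean a non-increasing sequence $\chi\in\mathbb Z^N$, and $m_\chi$ denotes the sum of the distinct monomials obtained from $x^\chi$ by permuting the variables. Weights are ordered by dominance: $\eta\le\chi$ if $\eta_1+\dots+\eta_i\le\chi_1+\dots+\chi_i$ for all $i$, with equality for $i=N$.

If the weight $\chi$ is a partition, the {\it Jack polynomial} $P_\chi(x)$ is the unique eigenfunction of the operator (\ref{CMS}) of the form
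\begin{equation}\label{triang}
P_\chi(x)=m_\chi+\sum_{\eta<\chi}u_{\chi\eta}m_\eta .
\end{equation}
For any partition $\mu$ the {\it Jack symmetric function} $P_\mu\in\Lambda$ specialises in $N$ variables to $P_\mu(x)$ if $l(\mu)\le N$, and to zero otherwise (see \cite{Stanley} and \cite[VI.10]{Ma}).

Put $\Delta=x_1\cdots x_N$ and $\chi+h=(\chi_1+h,\dots,\chi_N+h)$ for $h\in\mathbb Z$. We have $\Delta^hm_\chi=m_{\chi+h}$, and for $g$ homogeneous of degree $n$
$$
\mathcal L_{k,N}(\Delta^hg)=\Delta^h(\mathcal L_{k,N}+2hn+Nh^2)g .
$$
Hence for {\it every} weight $\chi$ there is a unique eigenfunction of the form (\ref{triang}), called the {\it Jack--Laurent polynomial}, and
\begin{equation}\label{shift}
P_{\chi+h}(x)=\Delta^hP_\chi(x).
\end{equation}

Let $*$ be the involution $x_i\mapsto x_i^{-1}$, and let $w(\chi)=(-\chi_N,\dots,-\chi_1)$.

\begin{lemma}\label{inv}
For any weight $\chi$ we have $P_\chi(x)^*=P_{w(\chi)}(x)$.
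\end{lemma}

\begin{proof}
The involution commutes with $\mathcal L_{k,N}$ and sends $m_\eta$ to $m_{w(\eta)}$. The map $w$ preserves dominance, since the $i$-th partial sum of $w(\eta)$ is the $(N-i)$-th partial sum of $\eta$ minus the total sum. So $P_\chi(x)^*$ has the properties that define $P_{w(\chi)}(x)$.
\end{proof}

The {\it Pieri formula} for the elementary symmetric polynomial $e_r(x)$ reads
\begin{equation}\label{pieri}
e_r(x)P_\chi(x)=\sum_\eta\psi(\chi,\eta)P_\eta(x).
\end{equation}
Here $\eta$ runs over the weights obtained from $\chi$ by raising $r$ distinct entries by $1$, and
\begin{equation}\label{psi}
\psi(\chi,\eta)=\prod_{\substack{s<t\\ \eta_s=\chi_s,\ \eta_t=\chi_t+1}}f\bigl(\chi_s-\chi_t+k(s-t)\bigr),
\qquad f(z)=\frac{(z+k)(z-1-k)}{z(z-1)} .
\end{equation}
No denominator vanishes, because $k\notin\mathbb Q$. For partitions this formula is classical: see \cite[VI.6 and VI.10]{Ma}, or \cite[Section 6]{KS} for a direct proof. By (\ref{shift}) it holds for all weights, since (\ref{psi}) involves only differences of entries.

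\section{Pieri formula for all $N$}

Let $R$ be the ring of rational functions of $p_0$ whose poles in $\mathbb C$ all lie in the set
$$
\Sigma=\{n+k^{-1}m\mid m,n\in\mathbb Z_{>0}\}.
$$
This set contains no integers, so the elements of $R$ can be evaluated at any $p_0=N$.

A {\it bipartition} is a pair of partitions $\alpha=(\lambda,\mu)$, and its length is $l(\alpha)=l(\lambda)+l(\mu)$. The map
$$
\chi_N(\alpha)=(\lambda_1,\dots,\lambda_{l(\lambda)},0,\dots,0,-\mu_{l(\mu)},\dots,-\mu_1)\in\mathbb Z^N
$$
is a bijection from bipartitions of length at most $N$ to weights. Put
\begin{equation}\label{PN}
P_{\alpha,N}=\begin{cases}P_{\chi_N(\alpha)}(x_1,\dots,x_N),& l(\alpha)\le N,\\ 0,& l(\alpha)>N.\end{cases}
\end{equation}

Let $Z_r(\alpha)$ be the finite set of bipartitions $\beta=(\nu,\tau)$ such that $\nu$ is obtained from $\lambda$ by adding one box to each row $i\in I$, and $\tau$ is obtained from $\mu$ by deleting one box from each row $j\in J$, for some sets $I,J$ with $|I|+|J|=r$. For such $\beta$ we write
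$$
a=l(\nu),\qquad b=l(\mu),
$$
so that $I\subset\{1,\dots,a\}$ and $J\subset\{1,\dots,b\}$. If $N\ge a+b$, the two weights split into three blocks of lengths $a$, $N-a-b$ and $b$:
\begin{equation}\label{blocks}
\begin{aligned}
\chi_N(\alpha)&=(\lambda_1,\dots,\lambda_a\mid0,\dots,0\mid-\mu_b,\dots,-\mu_1),\\
\chi_N(\beta)&=(\nu_1,\dots,\nu_a\mid0,\dots,0\mid-\tau_b,\dots,-\tau_1).
\end{aligned}
\end{equation}
The raised entries are in the positions $i\in I$ and $N+1-j$ with $j\in J$.

Set $y_j=\mu_j+k(j-1-p_0)$ and define
\begin{equation}\label{c}
c_{\alpha\beta}(p_0)=C_{\alpha\beta}\prod_{j\in J}\Biggl(\frac{y_j-1+ka}{y_j+k(a+1)}
\prod_{\substack{1\le i\le a\\ i\notin I}}f(y_j+\lambda_i+ki)\Biggr),
\end{equation}
where the constant
\begin{multline}\label{C}
C_{\alpha\beta}=\prod_{\substack{1\le i<i'\le a\\ i\notin I,\ i'\in I}}f\bigl(\lambda_i-\lambda_{i'}+k(i-i')\bigr)
\prod_{\substack{1\le j<j'\le b\\ j\in J,\ j'\notin J}}f\bigl(\mu_j-\mu_{j'}+k(j-j')\bigr)\\
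\times\prod_{j\in J}\frac{\mu_j+k(j-b)}{\mu_j-1+k(j-b-1)}
\end{multline}
is well defined because $k\notin\mathbb Q$.

\begin{lemma}\label{key}
Let $\beta\in Z_r(\alpha)$. Then

$1)$ $c_{\alpha\beta}\in R$;

$2)$ $c_{\alpha\beta}(N)=\psi(\chi_N(\alpha),\chi_N(\beta))$ if $N\ge a+b$;

$3)$ $c_{\alpha\beta}(N)P_{\beta,N}=0$ if $N<a+b$.
\end{lemma}

\begin{proof}
1) The denominators in (\ref{c}) vanish only when $p_0$ equals
$$
a+j+\frac{\mu_j}{k},\qquad i+j-1+\frac{\lambda_i+\mu_j}{k}\qquad\text{or}\qquad i+j-1+\frac{\lambda_i+\mu_j-1}{k},
$$
with $j\in J$, $i\le a$, $i\notin I$. Here $\mu_j\ge1$ and $\lambda_i=\nu_i\ge1$, so these points lie in $\Sigma$.

2) Put $p_0=N$ and sort the pairs $s<t$ in (\ref{psi}) by the blocks (\ref{blocks}). The pairs inside the first block and inside the last block give the first two products in (\ref{C}). Any other pair has $t=N+1-j$ with $j\in J$ and $s=i\le N-b$ with $i\notin I$, and it contributes $f(y_j+\lambda_i+ki)$. For fixed $j$ the factors with $i\le a$ form the inner product in (\ref{c}). In the middle block $\lambda_i=0$, and the product telescopes:
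\begin{align*}
\prod_{i=a+1}^{N-b}f(y_j+ki)
&=\prod_{i=a+1}^{N-b}\frac{y_j+k(i+1)}{y_j+ki}\cdot\frac{y_j-1+k(i-1)}{y_j-1+ki}\\
&=\frac{\mu_j+k(j-b)}{y_j+k(a+1)}\cdot\frac{y_j-1+ka}{\mu_j-1+k(j-b-1)}
\end{align*}
(for $N=a+b$ both sides equal $1$). These are the remaining factors of (\ref{c}) and (\ref{C}).

3) If $l(\beta)>N$, then $P_{\beta,N}=0$. Otherwise $a+l(\tau)\le N<a+b$, so the number $j=N-a+1$ satisfies $l(\tau)<j\le l(\mu)$. Thus $\tau_j=0<\mu_j$, which means that $j\in J$ and $\mu_j=1$. The numerator in (\ref{c}) corresponding to this $j$ is
$$
y_j-1+ka=k(N-p_0),
$$
and no denominator vanishes at $p_0=N$. Hence $c_{\alpha\beta}(N)=0$.
\end{proof}

\begin{proposition}\label{allN}
For every bipartition $\alpha$ and all $r,N\ge1$
\begin{equation}\label{pieriN}
e_r(x_1,\dots,x_N)\,P_{\alpha,N}=\sum_{\beta\in Z_r(\alpha)}c_{\alpha\beta}(N)\,P_{\beta,N}.
\end{equation}
\end{proposition}

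\begin{proof}
By part 3) of the lemma we may restrict the sum to those $\beta$ for which $a+b\le N$. If $l(\alpha)>N$ there are none, since $a+b\ge l(\alpha)$, and both sides are zero.

Let $l(\alpha)\le N$ and $\chi=\chi_N(\alpha)$. By (\ref{blocks}) and part 2), each remaining term is a term of (\ref{pieri}). Conversely, let $\eta=\chi_N(\nu,\tau)$ occur in (\ref{pieri}). Its entries are not smaller than those of $\chi$, so $l(\lambda)\le l(\nu)$ and $l(\tau)\le l(\mu)$. A negative entry raised by $1$ does not become positive, so $l(\nu)+l(\mu)\le N$. Therefore $\chi$ and $\eta$ have the form (\ref{blocks}), and $(\nu,\tau)$ is an element of $Z_r(\alpha)$ with $a+b\le N$. Thus (\ref{pieriN}) coincides with (\ref{pieri}).
\end{proof}

\section{Jack--Laurent symmetric functions}

Let $\Lambda_R^\pm=R[p_{\pm1},p_{\pm2},\dots]$, with the $R$-linear involution $p_i^*=p_{-i}$. An element of this algebra is a family of elements of $\Lambda^\pm$, rational in $p_0$ and defined for all $p_0\notin\Sigma$. For each $N\ge1$ we have the homomorphism
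$$
\varphi_N:\Lambda_R^\pm\to\Lambda_N^\pm,\qquad p_0\mapsto N,\quad p_i\mapsto x_1^i+\dots+x_N^i,
$$
which commutes with $*$. We can now prove the theorem of Sergeev and Veselov \cite[Theorem 4.1]{SV}.

\begin{thm}\label{main}
Let $k\notin\mathbb Q$. For every bipartition $\alpha$ there is a unique $P_\alpha=P_\alpha^{(k,p_0)}\in\Lambda_R^\pm$ such that for all $N\ge1$
\begin{equation}\label{def}
\varphi_N(P_\alpha)=\begin{cases}P_{\chi_N(\alpha)}(x_1,\dots,x_N),& l(\alpha)\le N,\\ 0,& l(\alpha)>N.\end{cases}
\end{equation}
In particular, $P_\alpha^{(k,p_0)}$ is a well-defined element of $\Lambda^\pm$ whenever $p_0\ne n+k^{-1}m$ for all $m,n\in\mathbb Z_{>0}$.
\end{thm}

\begin{proof}
We construct $P_\beta$ with $\varphi_N(P_\beta)=P_{\beta,N}$, for $\beta=(\nu,\mu)$, by induction on the non-negative integer
$$
d(\beta)=2|\nu|-l(\nu).
$$
If $\nu=\emptyset$, take $P_\beta=P_\mu^*$. It has the required property by the stability of Jack polynomials and Lemma \ref{inv}.

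Now let $r=l(\nu)>0$. Remove the first column of $\nu$, call the result $\lambda$, and put $\alpha=(\lambda,\mu)$. Then $d(\alpha)<2|\lambda|+r=d(\beta)$. The bipartition $\beta$ belongs to $Z_r(\alpha)$ with $I=\{1,\dots,r\}$ and $J=\emptyset$, so all the products in (\ref{c}) and (\ref{C}) are empty and $c_{\alpha\beta}=1$. For any $\gamma=(\sigma,\tau)\in Z_r(\alpha)$, with its own sets $I$ and $J$, we have
$$
d(\gamma)=2|\lambda|+2|I|-l(\sigma)\le2|\lambda|+|I|\le2|\lambda|+r=d(\beta).
$$
Equality requires $l(\sigma)=|I|=r$, that is, $\gamma=\beta$. Hence all the functions on the right-hand side of
\begin{equation}\label{rec}
P_\beta:=e_rP_\alpha-\sum_{\gamma\in Z_r(\alpha),\ \gamma\ne\beta}c_{\alpha\gamma}(p_0)P_\gamma
\end{equation}
are already constructed; here $e_r\in\Lambda$ is the elementary symmetric function. By part 1) of Lemma \ref{key} we have $P_\beta\in\Lambda_R^\pm$, and by Proposition \ref{allN} we have $\varphi_N(P_\beta)=P_{\beta,N}$ for every $N$.

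For uniqueness, suppose that $g\in\Lambda_R^\pm$ involves only $p_{\pm1},\dots,p_{\pm M}$ and that $\varphi_N(g)=0$ for all $N$. For $N\ge2M$ the images of these generators are algebraically independent. Indeed, their Jacobian with respect to $x_1,\dots,x_{2M}$ is $\det(nx_i^{n-1})$, $0<|n|\le M$, and the terms of its expansion are non-zero multiples of distinct monomials. So the coefficients of $g$ vanish at all large integers. Being rational functions, they are zero.
\end{proof}

The recursion (\ref{rec}) also shows that the dependence on $k$ is rational. For example, $\alpha=(\emptyset,1)$ and $r=1,2$ give
$$
P_{1,1}=p_1p_{-1}-\frac{p_0}{1+k-kp_0},\qquad
P_{1^2,1}=e_2\,p_{-1}-\frac{p_0-1}{1+2k-kp_0}\,p_1,
$$
in agreement with \cite{SV}. The factor $p_0-1$ is the zero found in part 3) of Lemma \ref{key}.

\begin{corollary}
For every bipartition $\alpha$ and every $r\ge1$
\begin{equation}\label{pieriinf}
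e_rP_\alpha=\sum_{\beta\in Z_r(\alpha)}c_{\alpha\beta}(p_0)P_\beta .
\end{equation}
\end{corollary}

\begin{proof}
By (\ref{pieriN}) the difference of the two sides is annihilated by every $\varphi_N$, and we have just seen that such an element is zero.
\end{proof}

\section{Special cases $p_0=\infty$ and $k=-1$}

Since (\ref{rec}) involves no division, the functions $P_\alpha$ are regular wherever the usual Jack symmetric functions and the coefficients (\ref{c}) are. Here are two instances. The first was conjectured in \cite[Section 10]{SV}. The second was proved in \cite[Section 9]{SV} with the help of a Jacobi--Trudi formula.

\begin{proposition}
$1)$ For $k\notin\mathbb Q$ the function $P_\alpha^{(k,p_0)}$ has a limit as $p_0\to\infty$.

$2)$ For $p_0\notin\mathbb Z$ it has a limit as $k\to-1$, and this limit is independent of $p_0$.
\end{proposition}

\begin{proof}
By (\ref{c}) we have $c_{\alpha\beta}(p_0)\to C_{\alpha\beta}$ as $p_0\to\infty$. Since $P_\mu^*$ does not depend on $p_0$, the first claim follows from (\ref{rec}) by induction.

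Let $k=-1$ and $p_0\notin\mathbb Z$. The numbers $y_j$ are then not integers. The arguments of $f$ in (\ref{C}) are at least $2$, because $\lambda_i>\lambda_{i'}$ and $\mu_j>\mu_{j'}$ for the pairs occurring there, and the last denominator in (\ref{C}) is $\mu_j+b-j>0$. So no denominator vanishes, and every factor in (\ref{c}) and (\ref{C}) equals $1$. As $P_\mu$ tends to the Schur function $s_\mu$, the second claim follows by the same induction.
\end{proof}

\section{Some open questions}

The recursion (\ref{rec}) confines the poles to $\Sigma$, but poles of different terms may cancel. Their exact orders were found in \cite{SV2} by means of the CMS integrals. Can they be read off from (\ref{rec}) directly? One may also ask for a closed solution of this recursion, in the spirit of \cite{LS}. It might shed light on the conjecture in \cite[Section 10]{SV} on a normalisation of $P_\alpha^{(k,p_0)}$ polynomial in both parameters, which we have not addressed.

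\end{document}
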